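\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}[thm]{Hypotheses}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\Alt}{\mathsf{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\nor}{\triangleleft}
\newcommand{\sbs}{\subseteq}
\newcommand{\cent}[2]{\mathbf{C}_{#1}(#2)}
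\newcommand{\norm}[2]{\mathbf{N}_{#1}(#2)}
\newcommand{\zent}[1]{\mathbf{Z}(#1)}
\newcommand{\oh}[2]{\mathbf{O}_{#1}(#2)}
\newcommand{\step}[2]{\smallskip\noindent{\sl Step #1.~~#2}\par\smallskip}

\begin{document}

\title[Solvability and characters over a normal subgroup]{Solvability and the irreducible characters over a normal subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Howlett--Isaacs theorem, fully ramified characters}
\subjclass[2020]{Primary 20C15; Secondary 20C25, 20D10}

\begin{abstract}
We prove a version of the Howlett--Isaacs theorem for one prime $p\ge 5$ at a time, allowing for both group and Galois automorphisms. This strengthens a theorem of Navarro and Rizo. We use it to show that $G/Z$ is solvable if at most three irreducible characters of $G$ lie over a $G$-invariant character of $Z\nor G$. We also disprove the conjecture that $G/Z$ is solvable whenever the irreducible characters over such a character all have the same degree.
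\end{abstract}

\maketitle

\section{Introduction}

Let $Z$ be a normal subgroup of a finite group $G$, let $\lambda\in\Irr(Z)$ have stabilizer $T$ in $G$, and let $\Irr(G|\lambda)$ be the set of irreducible characters of $G$ over $\lambda$. Howlett and Isaacs \cite{HI} proved that $T/Z$ is solvable if this set has a single element. (One then says that $\lambda$ is {\bf fully ramified} in $T$.) Navarro and Rizo \cite[Theorem A]{NR}, completing work of Higgs, reached the same conclusion when the members of $\Irr(G|\lambda)$ are conjugate under the group $\Aut(G)_Z$ of automorphisms of $G$ that stabilize $Z$.

Our first result shows that there is a separate theorem of this kind for every prime $p\ge5$, and that Galois automorphisms can be allowed too. Let $\GG={\rm Gal}(\Qb/\mathbb{Q})$. If $\gamma=(a,\sigma)\in\Aut(G)\times\GG$ and $\chi$ is a character of $H\sbs G$, then we write $H^\gamma=H^a$, and we define the character $\chi^\gamma$ of $H^\gamma$ by $\chi^\gamma(h^a)=\chi(h)^\sigma$.

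\begin{thmA}
Let $Z\nor G$, let $\lambda\in\Irr(Z)$ be $G$-invariant, and let $P/Z\in\Syl_p(G/Z)$, where $p\ge5$. Assume that for all $\delta,\eta\in\Irr(P|\lambda)$ there is $\gamma\in\Aut(G)_Z\times\GG$ stabilizing $P$ such that $\delta^\gamma=\eta$. Then $G/Z$ is $p$-solvable. In particular, this is so if $\lambda$ is fully ramified in $P$.
\end{thmA}

The groups $\SL_2(5)$ and $3.\Alt_6$ have extraspecial Sylow subgroups of orders $8$ and $27$, respectively, so Theorem A fails for $p=2$ and for $p=3$.

If $\lambda$ is $G$-invariant, then the hypothesis of Navarro and Rizo implies ours for every prime. Their theorem is contained in the case $n=1$ of the next result.

\begin{thmB}
Let $Z\nor G$, and let $\lambda\in\Irr(Z)$ have stabilizer $T$ in $G$. Suppose that $\Irr(G|\lambda)$ meets exactly $n$ orbits of $\Aut(G)_Z\times\GG$ on $\Irr(G)$.
\begin{enumerate}[(a)]
\item There are at most $n-1$ primes $p\ge5$ for which $T/Z$ is not $p$-solvable. In particular, $T/Z$ is solvable if $n=1$.
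\item If $n=2$ and $T/Z$ is not solvable, then a composition series of $T/Z$ has exactly one non-abelian factor, and this factor is $\Alt_6$.
\end{enumerate}
\end{thmB}

The exception does occur. Over a faithful character of its center, the group $6.\Alt_6$ has four irreducible characters, of degrees $6,6,12,12$, and those of equal degree are Galois conjugate \cite{At}. For $\SL_2(5)$ the corresponding degrees are $2,2,4,6$, and $n=3$.

Navarro and Rizo present their theorem as a case of a more general conjecture, usually attributed to J.~F.~Humphreys (Conjecture 11.1 of \cite{N}): if $\lambda$ is $G$-invariant and all members of $\Irr(G|\lambda)$ have the same degree, then $G/Z$ is solvable. This conjecture is false. In fact, its hypothesis does not restrict the composition factors of $G/Z$ at all, unless one takes the number of characters into account.

\begin{thmC}
\begin{enumerate}[(a)]
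\item For every finite group $H$ there are a finite group $G$, a central subgroup $Z$ and $\lambda\in\Irr(Z)$ such that $H$ is a quotient of $G/Z$ and all members of $\Irr(G|\lambda)$ have degree $|H|$.
\item Let $Z\nor G$, let $\lambda\in\Irr(Z)$ be $G$-invariant, and assume that all members of $\Irr(G|\lambda)$ have the same degree. Then $G/Z$ is $p$-solvable for every prime $p\ge5$ not dividing $|\Irr(G|\lambda)|$.
\end{enumerate}
\end{thmC}

Higgs \cite{H} proved that $T/Z$ is solvable if $|\Irr(G|\lambda)|=2$. The case of three characters is recorded as an open problem in Section 3 of \cite{MRS}. Our last result settles it, and $\SL_2(5)$ shows that three cannot be replaced by four.

\begin{thmD}
Let $Z\nor G$, and let $\lambda\in\Irr(Z)$ have stabilizer $T$ in $G$. If $|\Irr(G|\lambda)|\le3$, then $T/Z$ is solvable.
\end{thmD}

Fan \cite[Lemma 2.5]{F} has recently shown that $T/Z$ has no components in this situation. His argument, which builds on earlier work quoted there, also counts elements of prime power order in the socle and meets $\Alt_6$ as an exception. We should also mention the analogue of the Howlett--Isaacs theorem for Brauer characters, proved by Navarro, Sp\"ath and Tiep \cite{NST} in characteristic different from $5$, and by Sambale \cite{S} in characteristic $5$.

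As in \cite{HI} and \cite{NR}, we use Clifford theory to produce subgroups of prime power index, and we depend on the Classification of Finite Simple Groups. Unlike those papers, we do not need the Glauberman correspondence. Normal $p'$-subgroups can be factored out when we work with a single prime $p$, and normal $p$-subgroups are controlled by a result on transitive affine groups.

\section{Transitive Actions}

Our notation is that of \cite{Is}. Given a character triple $(G,Z,\lambda)$, let $\Gamma=\Gamma(G,Z,\lambda)$ be the stabilizer of $\lambda$ in $\Aut(G)_Z\times\GG$. It contains $\Inn(G)$ as a normal subgroup, and it acts on $\Irr(G|\lambda)$. We say that the triple is {\bf $p$-transitive} if the stabilizer $\Gamma_P$ of $P$ is transitive on $\Irr(P|\lambda)$, where $P/Z\in\Syl_p(G/Z)$. This does not depend on the choice of $P$, and it is the hypothesis of Theorem A. We say that the triple is {\bf central} if $Z\sbs\zent G$ and $\lambda$ is faithful.

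The following is essentially Lemma 3.2(c) of \cite{NR}.

\begin{lem}\label{cliff}
Let $V\nor G$, $\theta\in\Irr(V)$ and $\psi_1,\psi_2\in\Irr(G_\theta|\theta)$. Suppose that $(\psi_1^G)^\gamma=\psi_2^G$, where $\gamma\in\Aut(G)_V\times\GG$. Then there is $g\in G$ such that $\gamma g$ fixes $\theta$ and sends $\psi_1$ to $\psi_2$.
\end{lem}

\begin{proof}
Both $\theta$ and $\theta^\gamma$ lie under $\psi_2^G$, so $\theta^{\gamma g}=\theta$ for some $g\in G$. Then $\gamma g$ stabilizes $G_\theta$, and both $\psi_1^{\gamma g}$ and $\psi_2$ are the Clifford correspondent of $\psi_2^G$ over $\theta$.
\end{proof}

We need to know that the usual reduction to central triples respects the action of $\Gamma$.

\begin{lem}\label{central}
Let $(G,Z,\lambda)$ be a character triple. There exist a central triple $(G^*,Z^*,\lambda^*)$, an isomorphism $G/Z\to G^*/Z^*$ (written $H/Z\mapsto H^*/Z^*$ on subgroups), bijections $^*:\Irr(H|\lambda)\to\Irr(H^*|\lambda^*)$, and a map $^*:\Gamma\to\Gamma(G^*,Z^*,\lambda^*)$ such that
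$$\chi^*(1)=\chi(1)/\lambda(1),\qquad (H^\gamma)^*=(H^*)^{\gamma^*},\qquad(\chi^\gamma)^*=(\chi^*)^{\gamma^*}$$
whenever $Z\sbs H\sbs G$, $\chi\in\Irr(H|\lambda)$ and $\gamma\in\Gamma$.
\end{lem}

\begin{proof}
Let $e\in\Qb Z$ be the central idempotent of $\lambda$, let $M=\Qb Ze$, and let $R$ be the centralizer of the full matrix algebra $M$ in $\Qb Ge$. By the Skolem--Noether theorem, $R=\bigoplus_{x\in G/Z}R_x$, where $R_{gZ}=R\cap Mg$ is spanned by a single unit. Moreover, $\Qb He=M\otimes R_H$, where $R_H=\bigoplus_{x\in H/Z}R_x$.

Let $G^*$ be the group of those $u\in\bigcup_xR_x$ whose left multiplication on $R$ has determinant $1$. Each $R_x$ contains exactly $|G:Z|$ such elements. Thus $G^*$ is a central extension of $G/Z$ by the group $Z^*$ of $|G:Z|$-th roots of unity. Let $\lambda^*:Z^*\to\Qb^\times$ be the inclusion, with idempotent $e^*\in\Qb Z^*$. The inclusion $H^*\sbs R_H$ induces an isomorphism $\Qb H^*e^*\to R_H$. We obtain a bijection between the primitive central idempotents of $\Qb He$ and those of $\Qb H^*e^*$, and this defines $\chi\mapsto\chi^*$, with the stated degrees.

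An element $\gamma=(a,\sigma)\in\Gamma$ acts on $\Qb G$ as the ring automorphism $\sum c_gg\mapsto\sum c_g^\sigma g^a$, which sends the idempotent of $\chi$ to that of $\chi^\gamma$. It stabilizes $M$ and $R$, it maps $R_x$ to $R_{x^a}$, and it acts on determinants as $\sigma$. Hence it restricts to an automorphism $a^*$ of $G^*$, with $z^{a^*}=z^\sigma$ for $z\in Z^*$. So $\gamma^*=(a^*,\sigma)$ fixes $\lambda^*$. The isomorphism $\Qb G^*e^*\to R$ intertwines $\gamma^*$ and $\gamma$, and the lemma follows.
\end{proof}

In particular, passing to $(G^*,Z^*,\lambda^*)$ preserves $p$-transitivity, and it does not increase the number of $\Gamma$-orbits on $\Irr(G|\lambda)$.

\begin{hyp}\label{hyp}
The triple $(G,Z,\lambda)$ is central, and $A$ is a group with $\Inn(G)\sbs A\sbs\Gamma(G,Z,\lambda)$.
\end{hyp}

Under these hypotheses we let $A$ act on the set $G$. If $\gamma=(a,\sigma)$, choose an integer $t$ such that $(\xi^t)^\sigma=\xi$ for every $|G|$-th root of unity $\xi$, and put $g^\gamma=(g^a)^t$. Then $\chi^\gamma(g^\gamma)=\chi(g)$ for every character $\chi$ of a subgroup containing $g$. Since $\lambda$ is faithful, $A$ fixes every element of $Z$. Also, $(gh)^\gamma=g^\gamma h^\gamma$ if $g$ and $h$ commute. So $A$ acts on the set $G/Z$, preserving the orders of elements.

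We say that $gZ\in G/Z$ is {\bf $A$-good} if $g^\gamma=g$ whenever $\gamma\in A$ and $g^\gamma\in gZ$. (For $A=\Inn(G)$ this notion is due to Gallagher \cite{Ga}.) We denote by $\rho(A)$ the set of primes $p$ such that $G/Z$ has a non-trivial $A$-good $p$-element. Part (a) below extends Gallagher's count of characters. Part (b) is related to Theorem 2.2 of \cite{NR}, which goes back to Higgs.

\begin{lem}\label{count}
Assume Hypotheses \ref{hyp}.
\begin{enumerate}[(a)]
\item Let $Z\sbs V\nor G$ be $A$-invariant. Then $A$ has as many orbits on $\Irr(V|\lambda)$ as on the $A$-good elements of $V/Z$. In particular, $A$ has at least $1+|\rho(A)|$ orbits on $\Irr(G|\lambda)$.
\item Let $P/Z\in\Syl_p(G/Z)$. Then $A_P$ is transitive on $\Irr(P|\lambda)$ if and only if $p\notin\rho(A)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The complex span of $\Irr(V|\lambda)$ consists of the class functions $f$ with $f(vz)=f(v)\lambda(z)$ for $v\in V$ and $z\in Z$. Consider the subspace of those $f$ that are constant on $A$-orbits. The orbit sums on $\Irr(V|\lambda)$ form a basis of it. On the other hand, such an $f$ vanishes at $v$ unless $vZ$ is $A$-good. If $vZ$ is $A$-good, then $f_v(v^\gamma z)=\lambda(z)$, extended by zero, is a well-defined member of the subspace. Taking one $f_v$ for each orbit of $A$-good elements, we obtain a second basis.

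(b) Suppose that $A_P$ is transitive and that $xZ\in P/Z$ is $A$-good. The restriction of $f_x$ to $P$ is $A_P$-invariant and lies in the span of $\Irr(P|\lambda)$, so it is a multiple of $\lambda^P$. Since $f_x(x)=1$, we have $x\in Z$. Thus $p\notin\rho(A)$.

Conversely, suppose that $p\notin\rho(A)$. Let $\mathcal O$ be the $A_P$-orbit of $\delta\in\Irr(P|\lambda)$, and let $\Delta$ be the sum of its members. Since $A=\Inn(G)A_P$ by the Frattini argument, $\Delta^G$ is $A$-invariant, and so it vanishes on $P-Z$. Therefore $(\Delta^G)_P$ is a scalar multiple of $\lambda^P$. Comparing degrees, we find that
$$[(\Delta^G)_P,\delta]=\frac{|G:P|\,|\mathcal O|\,\delta(1)^2}{|P:Z|}\,.$$
Hence $|P:Z|$ divides $|\mathcal O|\delta(1)^2$. But $|P:Z|$ is the sum of the squares of the degrees in $\Irr(P|\lambda)$, so $\mathcal O=\Irr(P|\lambda)$.
\end{proof}

For any character triple $(G,Z,\lambda)$, let $d$ be the greatest common divisor of the degrees in $\Irr(G|\lambda)$, and put
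$$m(G,\lambda)=\sum_{\chi\in\Irr(G|\lambda)}(\chi(1)/d)^2 .$$
This integer depends only on the ratios of the degrees. The next lemma is essentially known (compare Lemma 2.1 of \cite{NR} and the proof of Lemma 2.5 of \cite{F}).

\begin{lem}\label{em}
Let $(G,Z,\lambda)$ be a character triple, and let $P/Z\in\Syl_p(G/Z)$. Then $p\nmid m(G,\lambda)$ if and only if $\lambda$ is fully ramified in $P$. If the triple is central, then $\rho(\Inn(G))$ is the set of prime divisors of $m(G,\lambda)$.
\end{lem}

\begin{proof}
By Lemma \ref{central} we may assume that the triple is central, so $m(G,\lambda)=|G:Z|/d^2$. The degrees in $\Irr(P|\lambda)$ are powers of $p$; let $e$ be the least of them. By restriction $e$ divides $d$, and by induction $d$ divides $|G:P|e$. Thus $e=d_p$. So $p\nmid m(G,\lambda)$ if and only if $|P:Z|=e^2$, that is, if and only if $|\Irr(P|\lambda)|=1$.

If $\norm GP$ is transitive on $\Irr(P|\lambda)$, then $|\Irr(P|\lambda)|=|P:Z|/e^2$ is a power of $p$ dividing $|\norm GP:P|$, and so it is $1$. Now apply Lemma \ref{count}(b).
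\end{proof}

\section{Auxiliary results}

We write $M(S)$ for the Schur multiplier of $S$. For the multipliers and automorphisms of the simple groups, see \cite{At} or Section 5.1 of \cite{KL}.

\begin{thm}[Guralnick \cite{Gu}]\label{gur}
Suppose that a non-abelian simple group $S$ has a subgroup of prime power index $p^a>1$. Then one of the following holds.
\begin{enumerate}[(a)]
\item $S=\Alt_n$ and $p^a=n$.
\item $S=\PSL_n(q)$ and $p^a=(q^n-1)/(q-1)$.
\item $(S,p^a)$ is $(\PSL_2(11),11)$, $(M_{11},11)$ or $(M_{23},23)$.
\item $S=\PSU_4(2)$ and $p^a=27$.
\end{enumerate}
\end{thm}

\begin{thm}\label{small}
Let $S$ be a non-abelian simple group.
\begin{enumerate}[(a)]
\item If $|S|$ has at most three prime divisors, then $S$ is one of $\Alt_5$, $\Alt_6$, $\PSL_2(7)$, $\PSL_2(8)$, $\PSL_2(17)$, $\PSL_3(3)$, $\PSU_3(3)$, $\PSU_4(2)$. All of these have order divisible by $3$, but $3$ divides $|M(S)|$ only for $S=\Alt_6$.
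\item If $|S|$ has exactly four prime divisors and $3$ divides $|M(S)|$, then $S$ is one of $\Alt_7$, $\PSL_3(4)$, $\PSL_3(7)$, $\PSU_3(5)$, $\PSU_3(8)$, $\PSU_4(3)$, $G_2(3)$.
\end{enumerate}
In both cases, the largest prime divisor $p$ of $|S|$ satisfies $p\ge5$ and $|\Aut(S)|_p=p$.
\end{thm}

\begin{proof}
The simple groups with three or four prime divisors are listed in \cite{He}, \cite{HL} and \cite{BCM}. The rest is read off from \cite{At}.
\end{proof}

\begin{lem}\label{index}
If $T\sbs G$ has prime power index, then $\Alt_6$ occurs at least as often in a composition series of $T$ as in one of $G$.
\end{lem}

\begin{proof}
Let $K/L\cong\Alt_6$ be a factor in a composition series of $G$. Since $K$ is subnormal, $|K:K\cap T|$ divides $|G:T|$. No proper subgroup of $\Alt_6$ has prime power index, so $(K\cap T)L=K$, and $(K\cap T)/(L\cap T)\cong\Alt_6$.
\end{proof}

\begin{lem}\label{good}
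Assume Hypotheses \ref{hyp}, and let $S_1,\dots,S_k$ be distinct non-abelian simple subnormal subgroups of $G/Z$.
\begin{enumerate}[(a)]
\item Let $p$ divide $|S_1|$. If $p\ge5$, or if $p\nmid|M(S_1)|$, then $S_1$ contains a non-trivial $A$-good $p$-element.
\item If $s_i\in S_i$ are non-trivial and $A$-good, then $1,s_1,s_1s_2,\dots,s_1\cdots s_k$ are $A$-good and lie in distinct $A$-orbits.
\end{enumerate}
\end{lem}

\begin{proof}
The preimage of $S_i$ in $G$ is $L_iZ$, where $L_i$ is a component of $G$ with $\zent{L_i}=L_i\cap Z$. Distinct components commute.

(a) Let $x\in L_1-Z$ be a $p$-element, and suppose that $x^\gamma=xz$, where $\gamma=(a,\sigma)\in A$ and $z\in Z$. Then $a$ stabilizes $S_1$ and $L_1$, so $z$ is a $p$-element of $\zent{L_1}$. If $p\nmid|M(S_1)|$, then $z=1$, and $xZ$ is $A$-good.

Suppose that $p\ge5$ divides $|M(S_1)|$. Then the universal cover $\hat L$ of $S_1$ is $\SL_n(q)$ with $p\mid(n,q-1)$, or $\SU_n(q)$ with $p\mid(n,q+1)$. In particular, $n\ge5$. In this case we choose $x$ to be the image of
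$$\hat x={\rm diag}(\zeta,\zeta^{-1},1,\dots,1)\in\hat L,$$
where $\zeta$ has order $p$ (using an orthonormal basis in the unitary case). Lifting $a$ to $\hat L$, we have $(\hat x^a)^t=c\hat x$, where $t$ is prime to $p$ and $c$ is a scalar mapping to $z$. Diagonal, field and graph automorphisms preserve the multiplicity of the eigenvalue $1$, and so does raising $\hat x^a$ to the power $t$. Hence $c\hat x$ has the eigenvalue $1$ with multiplicity $n-2\ge3$. This forces $c=1$, and so $z=1$.

(b) Write $s_i=x_iZ$, and suppose that $\gamma\in A$ fixes $s_1\cdots s_j$. Then $x_i^\gamma=x_{\tau(i)}z_i$ for some permutation $\tau$ of $\{1,\dots,j\}$ and some $z_i\in Z$. If $i$ lies in a cycle of $\tau$ of length $\ell$, then $\gamma^\ell$ multiplies $x_i$ by the product of the $z$'s along that cycle. This product is $1$ because $s_i$ is $A$-good. Hence $\gamma$ fixes $x_1\cdots x_j$. Finally, the number of non-trivial coordinates in the direct product of the non-abelian simple subnormal subgroups of $G/Z$ is constant on $A$-orbits.
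\end{proof}

\section{Affine Groups}

In this section $X$ is a finite affine space over $\FF_p$ with space of translations $W\ne0$. We call a group of affine transformations of $X$ {\bf irreducible} if its linear part is irreducible on $W$. Such a group contains either all translations or only the trivial one.

The first lemma is a geometric form of a standard reduction for first cohomology groups (see \cite{AG}). Byott \cite{By} used related arguments to study transitive affine groups with solvable point stabilizers.

\begin{lem}\label{affred}
Let $H$ be an irreducible group of affine transformations of $X$ that fixes no point and contains no non-trivial translation. Then $H$ has a unique minimal normal subgroup, which is a direct power of a non-abelian simple group $S$. Furthermore, there is a group $S\sbs H_1\sbs\Aut(S)$ acting on an affine space $X_1$ over $\FF_p$, with space of translations $W_1\ne0$, such that:
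\begin{enumerate}[(a)]
\item $S$ fixes no point of $X_1$;
\item $W_1$ is a direct sum of non-trivial irreducible $S$-modules;
\item $H_1$ has at most as many orbits on $X_1$ as $H$ has on $X$.
\end{enumerate}
\end{lem}

\begin{proof}
We start with a remark.

\smallskip
$(*)$ {\sl Let $B$ act affinely on a finite affine space $Y$ over $\FF_p$, whose space of translations $U$ is a direct sum of non-trivial irreducible $B$-modules. Then some point of $Y$ is fixed by every affine transformation that commutes with $B$.}
\smallskip

Indeed, every simple module of the semisimple algebra $\FF_pB/{\rm Ann}(U)$ occurs in $U$, so ${\rm Ann}(U)$ is not contained in the augmentation ideal. Choose $\sum c_bb\in{\rm Ann}(U)$ with $\sum c_b=1$. The affine map $y\mapsto\sum c_by^b$ has zero linear part, so it is constant, and its value is the required point.

Now $H\ne1$ acts faithfully on $W$. If $1\ne N\nor H$, then $\cent WN=0$, so $N$ is not a $p$-group and fixes at most one point of $X$. Such a point would be fixed by $H$, so there is none. In particular $N$ is not a $p'$-group, since a $p'$-group fixes the barycenter of an orbit. Thus a minimal normal subgroup of $H$ has the form $E=S_1\times\dots\times S_k$, with the $S_i$ non-abelian simple. By Clifford's theorem and $(*)$, the normal subgroup $\cent HE$ fixes a point. Hence $\cent HE=1$, and $E$ is unique.

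For $I\sbs\{1,\dots,k\}$, let $W_I$ be the sum of the irreducible $E$-submodules of $W$ on which $S_i$ acts non-trivially exactly when $i\in I$. Then $W$ is the direct sum of the non-zero $W_I$, and $H$ permutes them transitively. Accordingly $X=\prod X_I$, where $X_I=X/\sum_{J\ne I}W_J$, and $H$ permutes these factors transitively.

Suppose that $W_I\ne0$, and let $i\in I$. Then $W_I$ is a direct sum of non-trivial irreducible $S_i$-modules. A fixed point of $S_i$ in $X_I$ would be unique, and hence fixed by $E$. Then $E$ would fix a point in every factor, and so in $X$. Therefore $S_i$ fixes no point of $X_I$. If $I$ contained some $j\ne i$, this would contradict $(*)$ with $B=S_j$. Hence $I=\{i\}$, and we may write $W=W_1\oplus\dots\oplus W_k$ and $X=X_1\times\dots\times X_k$.

The stabilizer $\norm H{S_1}$ of $W_1$ is irreducible on $W_1$. By $(*)$, the fixed points of $\cent H{S_1}$ in $X_1$ form a non-empty affine subspace. It is invariant under $\norm H{S_1}$, and it is not a single point because $S_1$ fixes none. So it is all of $X_1$. Put $S=S_1$ and $H_1=\norm H{S_1}/\cent H{S_1}$. We have proved (a) and (b). An orbit $\mathcal O_1$ of $H_1$ on $X_1$ has a unique $H$-translate $\mathcal O_i$ in each $X_i$, and $\prod\mathcal O_i$ is $H$-invariant. Distinct orbits give disjoint sets, and (c) follows.
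\end{proof}

The next result fails for $p=2$, because $\PSL_3(2)$ has a transitive affine action on eight points.

\begin{thm}\label{trans}
If $p$ is odd, then a transitive irreducible group $H$ of affine transformations of $X$ contains all translations.
\end{thm}

\begin{proof}
Otherwise Lemma \ref{affred} applies, and $H_1$ is transitive on $X_1$. Writing $|X_1|=p^\ell$, we have
$$S\sbs\SL_\ell(p)\qquad\text{and}\qquad p^2\le p^\ell\le|\Aut(S)|_p\,.$$
The orbits of $S$ on $X_1$ have a common length $p^a>1$, so we may go through the cases of Theorem \ref{gur}.

In case (c), and in case (a) with $a=1$, we have $|\Aut(S)|_p=p$, which is impossible. In case (a) with $a>1$ we have $n\ge9$, so $\ell\ge n-2$ by Proposition 5.3.7 of \cite{KL}, whereas $|\Aut(S)|_p\le p^{(n-1)/2}$. In case (d), $|\Aut(S)|_3=3^4$. But $S$ has an elementary abelian subgroup of order $2^4$, and diagonalizing it in $\SL_\ell(3)$ gives $\ell\ge5$.

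In case (b), let $u$ be the order of $q$ modulo $p$, so that $u$ divides $n$. The integer $(q^n-1)/(q^u-1)$ is a power of $p$, and its $p$-part is that of $n/u$, since $p$ is odd. So it is at most $n/u$, which forces $u=n$. It follows that $|\Aut(S)|_p\le p^af$, where $f$ is the degree of $\FF_q$ over its prime field. Put $y=q^{n-1}\ge4$. Then $p^a<2y$ and $f\le y/2$, so $p^\ell<y^2$. On the other hand, the unipotent radical of a point stabilizer in $S$ is an abelian $p'$-group of order $y$, and its normalizer is transitive on its non-principal linear characters. (Note that $q$ is even if $n=2$.) Hence $\ell\ge y-1$. So $3^{y-1}<y^2$, which is false for $y\ge4$.
\end{proof}

\begin{lem}\label{five}
In the situation of Lemma \ref{affred}, suppose that $p=5$ and $S\cong\Alt_6$. Then $H$ has more than three orbits on $X$.
\end{lem}

\begin{proof}
Since $S$ fixes no point of $X_1$, we have $H^1(S,W_1)\ne0$, so $W_1$ is not projective. The non-trivial absolutely irreducible modules of $\Alt_6$ in characteristic $5$ have dimensions $5,5,8,10$, and those of dimension $5$ or $10$ are projective \cite{JLPW}. Hence $|X_1|\ge5^8>3\cdot1440\ge3|H_1|$.
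\end{proof}

We now translate these results to characters.

\begin{lem}\label{chief}
Assume Hypotheses \ref{hyp}. Let $V/Z$ be a minimal non-trivial $A$-invariant subgroup of $G/Z$, and suppose that it is a $p$-group.
\begin{enumerate}[(a)]
\item Suppose that $A$ is transitive on $\Irr(V|\lambda)$, and let $\theta\in\Irr(V|\lambda)$. Then $|G:G_\theta|$ is a power of $p$. If $p$ is odd, then $G/Z$ and $G_\theta/V$ have the same non-abelian composition factors.
\item Suppose that $p=5$, that $A$ has two or three orbits on $\Irr(V|\lambda)$, and that every non-abelian composition factor of $G/Z$ is $\Alt_6$. Then some member of $\Irr(V|\lambda)$ is $G$-invariant.
\end{enumerate}
\end{lem}

\begin{proof}
The group $V/Z$ is elementary abelian. If $V$ is not abelian, then $\zent V=Z$ by minimality, so every $v\in V-Z$ is conjugate to $vz$ for some $1\ne z\in Z$. Then $|\Irr(V|\lambda)|=1$ by Lemma \ref{count}(a), applied to $V$ and $\Inn(V)$, and there is nothing to prove.

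So let $V$ be abelian. Then $X=\Irr(V|\lambda)$ is an affine space whose space of translations is $W=\Irr(V/Z)$, acting by multiplication. The group $A$ induces a group $H$ of affine transformations of $X$. Since $\GG$ acts on $W$ by scalars, the minimality of $V/Z$ shows that $H$ is irreducible. Let $\bar G\nor H$ be the group induced by $G$.

(a) The orbits of $\bar G$ have a common length, which divides $|W|$. Let $p$ be odd, so that $W\sbs H$ by Theorem \ref{trans}. If $\bar G\cap W$ is trivial, then $\bar G$ centralizes $W$, so it consists of translations and is trivial. In this case $G_\theta=G$. Otherwise $W\sbs\bar G$, and $\bar G=W\rtimes\bar G_\theta$. The kernel of $G\to\bar G$ lies in $G_\theta$, so the assertion follows.

(b) Since $H$ is intransitive, it contains no non-trivial translation. If $G$ fixes no point, then Lemma \ref{affred} applies, and $\bar G$ contains the minimal normal subgroup of $H$. Then $S\cong\Alt_6$, contradicting Lemma \ref{five}.
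\end{proof}

\section{Theorem A}

We prove a little more than Theorem A, because we shall need some information for $p=3$.

\begin{thm}\label{main}
Let $p$ be an odd prime, and let $(G,Z,\lambda)$ be $p$-transitive. If $S$ is a non-abelian composition factor of $G/Z$ of order divisible by $p$, then $p=3$ and $3$ divides $|M(S)|$.
\end{thm}

\begin{proof}
We use induction on $|G:Z|$. Let $P/Z\in\Syl_p(G/Z)$.

\step{1}{We may assume that the triple is central and that $\oh{p'}{G/Z}=1$.}

By Lemma \ref{central}, we may assume that the triple is central. Then $P=P_0\times Z_{p'}$, where $P_0\in\Syl_p(G)$. Let $\lambda_0$ be the restriction of $\lambda$ to $Z_p$. Restriction is a $\Gamma_P$-equivariant bijection $\Irr(P|\lambda)\to\Irr(P_0|\lambda_0)$. The subgroup $K=\oh{p'}G$ is characteristic, and the natural map identifies $P_0$ with $PK/K$ and $Z_p$ with $ZK/K$. Hence $(G/K,ZK/K,\lambda_0)$ is central and $p$-transitive, and $S$ is a composition factor of $G/ZK$. So we may assume that $K=1$. Since $Z$ is now a central $p$-subgroup, the Schur--Zassenhaus theorem gives $\oh{p'}{G/Z}=1$.

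\smallskip
Let $V/Z$ be a minimal non-trivial $\Gamma$-invariant subgroup of $G/Z$. It is characteristically simple, of order divisible by $p$.

\step{2}{We may assume that $V/Z$ is non-abelian.}

Otherwise $V/Z$ is a $p$-group, and $V\sbs P$. Since $\Gamma_P$ is transitive on $\Irr(P|\lambda)$, it is transitive on $\Irr(V|\lambda)$ by Clifford's theorem. Let $\theta\in\Irr(V|\lambda)$ and $T=G_\theta$. Replacing $P$ by a conjugate, we may assume that $P_\theta/V\in\Syl_p(T/V)$.

If $\delta_1,\delta_2\in\Irr(P_\theta|\theta)$, then $\delta_1^P$ and $\delta_2^P$ are irreducible and $\Gamma_P$-conjugate. By Lemma \ref{cliff} applied in $P$, some element of $\Gamma_P$ fixes $\theta$ and sends $\delta_1$ to $\delta_2$. This element stabilizes $T$, $V$ and $P_\theta$. Thus $(T,V,\theta)$ is $p$-transitive. By Lemma \ref{chief}(a), $S$ is a composition factor of $T/V$, and we are done by induction.

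\step{3}{We may assume that $S$ is a composition factor of $V/Z$.}

Let $N=\norm G{P\cap V}$. By Step 2, $N<G$. Also, $N$ contains $P$ and is $\Gamma_P$-invariant, so $(N,Z,\lambda)$ is $p$-transitive. By the Frattini argument, $G/V$ is a quotient of $N/Z$. So if $S$ is a composition factor of $G/V$, we are done by induction.

\step{4}{Conclusion.}

Now $S$ is isomorphic to a subnormal subgroup of $G/Z$. By Lemma \ref{count}(b), $p\notin\rho(\Gamma)$. Lemma \ref{good}(a) then shows that $p=3$ and that $p$ divides $|M(S)|$.
\end{proof}

\begin{cor}\label{primes}
Assume Hypotheses \ref{hyp}, and let $S$ be a non-abelian composition factor of $G/Z$. Then $\rho(A)$ contains every odd prime divisor of $|S|$, except possibly $3$ when $3$ divides $|M(S)|$. If $\rho(A)$ contains at most one odd prime, then $S\cong\Alt_6$ and $5\in\rho(A)$.
\end{cor}

\begin{proof}
If $p\notin\rho(A)$, then the triple is $p$-transitive by Lemma \ref{count}(b), so the first assertion is Theorem \ref{main}. If $\rho(A)$ contains at most one odd prime, then $|S|$ has at most one prime divisor greater than $3$, and we apply Theorem \ref{small}(a).
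\end{proof}

\section{Theorem B}

\begin{proof}[Proof of Theorem B]
By Lemma \ref{cliff}, the group $\Gamma(T,Z,\lambda)$ has at most $n$ orbits on $\Irr(T|\lambda)$. So it is enough to consider a character triple $(G,Z,\lambda)$ such that $\Gamma$ has at most $n$ orbits on $\Irr(G|\lambda)$. By Lemma \ref{central}, we may assume that the triple is central. Then $|\rho(\Gamma)|\le n-1$ by Lemma \ref{count}(a), and part (a) follows from Corollary \ref{primes} and Burnside's $p^aq^b$-theorem.

For (b), let $n=2$, and suppose that $G/Z$ is not solvable. By Corollary \ref{primes}, every non-abelian composition factor of $G/Z$ is $\Alt_6$, and the non-trivial $\Gamma$-good elements form a single orbit, consisting of $5$-elements. We show by induction on $|G:Z|$ that $\Alt_6$ occurs only once. Let $V/Z$ be a minimal non-trivial $\Gamma$-invariant subgroup of $G/Z$. Then $\Gamma$ has one or two orbits on $\Irr(V|\lambda)$.

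Suppose that it has one. By Lemmas \ref{count}(a) and \ref{good}(a), $V/Z$ is abelian. If $\theta\in\Irr(V|\lambda)$, then $G_\theta$ has prime power index by Lemma \ref{chief}(a), and $\Gamma(G_\theta,V,\theta)$ has at most two orbits on $\Irr(G_\theta|\theta)$ by Lemma \ref{cliff}. By induction $\Alt_6$ occurs at most once in $G_\theta/V$, and we are done by Lemma \ref{index}.

Suppose that it has two. Then, for each $\theta\in\Irr(V|\lambda)$, the members of $\Irr(G|\theta)$ are $\Gamma$-conjugate, so $G_\theta/V$ is solvable by part (a). Also, $V/Z$ contains a non-trivial $\Gamma$-good element. If $V/Z$ is abelian, then it is a $5$-group, and Lemma \ref{chief}(b) gives $\theta$ with $G_\theta=G$. This is impossible, as $G/Z$ is not solvable. So $V/Z$ is non-abelian, and $V/Z\cong\Alt_6$ by Lemmas \ref{good} and \ref{count}(a). Let $C/Z=\cent{G/Z}{V/Z}$. By the three subgroups lemma, $C$ centralizes $V$. Hence $VC\sbs G_\theta$, and $VC/V$ is solvable. Since $G/VC$ embeds in $\Out(\Alt_6)$, which has order $4$, we conclude that $G/V$ is solvable.
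\end{proof}

\section{Theorem C}

\begin{proof}[Proof of Theorem C]
(a) Let $C$ be a cyclic group of order $|H|$, and let $G=C\wr H=B\rtimes H$ be the regular wreath product, with base group $B=\prod_{h\in H}C$. The diagonal subgroup $Z$ of $B$ is central in $G$, and $G/B\cong H$. We identify $Z$ with $C$, and we let $\lambda\in\Irr(Z)$ be faithful. Thus $\lambda$ generates the cyclic group $\Irr(C)$.

Let $\mu=(\mu_h)_{h\in H}\in\Irr(B)$ lie over $\lambda$. This means that
$$\prod_{h\in H}\mu_h=\lambda\,.$$
Suppose that an element $x\in H$ of prime order $p$ fixes $\mu$. Then $h\mapsto\mu_h$ is constant on the orbits of $\langle x\rangle$ on $H$, all of which have length $p$. So $\lambda$ is a $p$-th power in $\Irr(C)$. This is impossible, since $\lambda$ is a generator and $p$ divides $|C|$.

Hence $G_\mu=B$, and $\mu^G$ is irreducible of degree $|H|$. Every member of $\Irr(G|\lambda)$ lies over such a $\mu$, and so it has degree $|H|$.

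(b) Here $m(G,\lambda)=|\Irr(G|\lambda)|$. By Lemma \ref{em}, $\lambda$ is fully ramified in $P$, where $P/Z\in\Syl_p(G/Z)$, and Theorem A applies.
\end{proof}

\section{Theorem D}

We shall use the following result, which is Theorem A of \cite{H}.

\begin{thm}[Higgs]\label{higgs}
If $(G,Z,\lambda)$ is a character triple and $|\Irr(G|\lambda)|=2$, then the two members of $\Irr(G|\lambda)$ have the same degree.
\end{thm}

In this section, ``good'' means $\Inn(G)$-good, and $\rho=\rho(\Inn(G))$. The next lemma is contained in Lemma 2.5 of \cite{F}. We include a proof, whose last steps are different.

\begin{lem}\label{four}
Let $(G,Z,\lambda)$ be a central triple. If $G/Z\ne1$ has no abelian minimal normal subgroup, then $|\Irr(G|\lambda)|\ge4$.
\end{lem}

\begin{proof}
Suppose not. By Lemma \ref{count}(a), $G/Z$ has at most three good classes. Write the socle of $G/Z$ as $V/Z=S_1\times\dots\times S_k$, with $S_i=V_i/Z$ simple. By Lemma \ref{good}, $k\le2$.

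Suppose that $k=1$, so that $G/Z\sbs\Aut(S_1)$. Since $|\rho|\le2$, Corollary \ref{primes} shows that $S_1$ is one of the groups in Theorem \ref{small}. So $|G:Z|_p=p$ for some prime $p\ge5$. The $p$-part of $\lambda$ extends to $G$, by Corollary 11.22 and Theorem 6.26 of \cite{Is}. Multiplying by the inverse of an extension and factoring out $Z_p$, we may assume that $Z$ is a $p'$-group. Then $\Irr(G|\lambda)$ is a union of $p$-blocks. The squares of its degrees add up to $|G:Z|$, so one of these degrees is prime to $p$, and its block has defect one. By Brauer's theory (Chapter 11 of \cite{N2}), this block has $e+(p-1)/e$ irreducible characters for some divisor $e$ of $p-1$. This number is at least $2\sqrt{p-1}\ge4$, a contradiction.

Suppose that $k=2$. Choose non-trivial good elements $s_i\in S_i$, with $s_1$ of prime power order. By Lemma \ref{good}(b), the good classes are those of $1$, $s_1$ and $s_1s_2$. So $s_2$ is conjugate to $s_1$, and $|\rho|=1$. Thus $S_1$ and $S_2$ are conjugate, and $S_1\cong\Alt_6$ by Corollary \ref{primes}. By Lemma \ref{count}(a), $G$ has three orbits on $\Irr(V|\lambda)$. Hence every $\theta\in\Irr(V|\lambda)$ is fully ramified in $G_\theta$, and $|G_\theta:V|$ is a square.

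Any element of $G$ that conjugates a non-trivial element of $S_1$ into $S_1$ lies in $N=\norm G{V_1}$. So Lemma \ref{count}(a), applied in $N$, shows that $N$ has exactly two orbits on $\Irr(V_1|\lambda)$. Let their lengths be $u$ and $v$, and let the degrees of their members be $b$ and $c$, respectively. Then $ub^2+vc^2=360$. Also, $u$ and $v$ divide $|\Out(\Alt_6)|=4$.

Since $V$ is the central product of $V_1$ and $V_2$, we may identify $\Irr(V|\lambda)$ with $\Irr(V_1|\lambda)\times\Irr(V_2|\lambda)$. This set splits into three $G$-invariant subsets of sizes $u^2$, $v^2$ and $2uv$, which must be the orbits. Therefore $|G:V|/u^2$ and $|G:V|/(2uv)$ are both squares, and we may assume that $v=2u$. Now $u(b^2+2c^2)=360$. As $-2$ is not a square modulo $5$, both $b$ and $c$ are divisible by $5$. Then $25$ divides $360$, which is absurd.
\end{proof}

By the Clifford correspondence, Theorem D is a consequence of the following.

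\begin{thm}
Let $(G,Z,\lambda)$ be a character triple with $|\Irr(G|\lambda)|\le3$. Then $G/Z$ is solvable, and $m(G,\lambda)$ has at most one odd prime divisor.
\end{thm}

\begin{proof}
We use induction on $|G:Z|$, and we may assume that $G>Z$ and that the triple is central. Recall from Lemma \ref{em} that $\rho$ is the set of prime divisors of $m(G,\lambda)$. By Lemma \ref{four}, $G/Z$ has a minimal normal subgroup $V/Z$ which is an $r$-group for some prime $r$. The inductive hypothesis applies to $(G_\theta,V,\theta)$ for every $\theta\in\Irr(V|\lambda)$.

\step{1}{We may assume that $G$ is not transitive on $\Irr(V|\lambda)$.}

Otherwise, induction of characters is a bijection $\Irr(G_\theta|\theta)\to\Irr(G|\lambda)$ that preserves the ratios of degrees. So $m(G,\lambda)=m(G_\theta,\theta)$ has at most one odd prime divisor. By Corollary \ref{primes}, every non-abelian composition factor of $G/Z$ is $\Alt_6$. But $G_\theta/Z$ is solvable and has prime power index, by Lemma \ref{chief}(a). Hence $G/Z$ is solvable by Lemma \ref{index}.

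\step{2}{No odd prime other than $r$ belongs to $\rho$.}

This is clear if every good element lies in $V/Z$. Otherwise, by Step 1 and Lemma \ref{count}(a), there are three good classes, exactly two of which lie in $V/Z$. So $|\Irr(G|\lambda)|=3$, and $G$ has two orbits on $\Irr(V|\lambda)$. Thus $\Irr(G_\theta|\theta)=\{\psi_1,\psi_2\}$, with $\psi_1\ne\psi_2$, for some $\theta\in\Irr(V|\lambda)$. By Theorem \ref{higgs}, $\psi_1(1)=\psi_2(1)$ and $m(G_\theta,\theta)=2$.

Let $q$ be any odd prime, and let $Q/V\in\Syl_q(G_\theta/V)$. By Lemma \ref{em}, $\theta$ is fully ramified in $Q$, so $\psi_1$ and $\psi_2$ agree on $Q$. Therefore $f=\psi_1^G-\psi_2^G$ vanishes at every $g\in G$ such that $gV$ is a $q$-element, including the elements of $V$. Since $f\ne0$, we can choose $g$ with $f(g)\ne0$. Then $gZ$ is good, it lies outside $V/Z$, and it is not a $q$-element for any odd prime $q$. It represents the third good class, and Step 2 follows.

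\step{3}{The group $G/Z$ is solvable.}

If not, then by Step 2 and Corollary \ref{primes} we have $r=5$, and every non-abelian composition factor of $G/Z$ is $\Alt_6$. By Lemma \ref{chief}(b), some $\theta\in\Irr(V|\lambda)$ is $G$-invariant. Then $G/V$ is solvable by induction, and this contradiction finishes the proof.
\end{proof}

\begin{thebibliography}{JLPW}

\bibitem[AG]{AG} M. Aschbacher, R. M. Guralnick, Some applications of the first cohomology group, J. Algebra 90 (1984), 446--460.

\bibitem[At]{At} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson, {\it Atlas of Finite Groups}, Clarendon Press, Oxford, 1985.

\bibitem[BCM]{BCM} Y. Bugeaud, Z. Cao, M. Mignotte, On simple $K_4$-groups, J. Algebra 241 (2001), 658--668.

\bibitem[By]{By} N. P. Byott, On insoluble transitive subgroups in the holomorph of a finite soluble group, J. Algebra 638 (2024), 1--31.

\bibitem[F]{F} X. Fan, Navarro's Problem 2.5, the H\'ethelyi--K\"ulshammer conjecture, and Brauer's Problem 21, arXiv:2612.02126.

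\bibitem[Ga]{Ga} P. X. Gallagher, The number of conjugacy classes in a finite group, Math. Z. 118 (1970), 175--179.

\bibitem[Gu]{Gu} R. M. Guralnick, Subgroups of prime power index in a simple group, J. Algebra 81 (1983), 304--311.

\bibitem[H]{H} R. J. Higgs, Groups with two projective characters, Math. Proc. Cambridge Philos. Soc. 103 (1988), 5--14.

\bibitem[He]{He} M. Herzog, On finite simple groups of order divisible by three primes only, J. Algebra 10 (1968), 383--388.

\bibitem[HI]{HI} R. B. Howlett, I. M. Isaacs, On groups of central type, Math. Z. 179 (1982), 555--569.

\bibitem[HL]{HL} B. Huppert, W. Lempken, Simple groups of order divisible by at most four primes, Proc. F. Scorina Gomel State Univ. 16 (2000), 64--75.

\bibitem[Is]{Is} I. M. Isaacs, {\it Character Theory of Finite Groups}, Academic Press, New York, 1976.

\bibitem[JLPW]{JLPW} C. Jansen, K. Lux, R. Parker, R. Wilson, {\it An Atlas of Brauer Characters}, Clarendon Press, Oxford, 1995.

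\bibitem[KL]{KL} P. Kleidman, M. Liebeck, {\it The Subgroup Structure of the Finite Classical Groups}, Cambridge University Press, 1990.

\bibitem[MRS]{MRS} J. M. Mart\'inez, N. Rizo, L. Sanus, The blocks with five irreducible characters, arXiv:2306.04267.

\bibitem[N]{N} G. Navarro, Problems in character theory, in {\it Character Theory of Finite Groups}, Contemp. Math. 524, Amer. Math. Soc., 2010, 97--125.

\bibitem[N2]{N2} G. Navarro, {\it Characters and Blocks of Finite Groups}, Cambridge University Press, 1998.

\bibitem[NR]{NR} G. Navarro, N. Rizo, Certain irreducible characters over a normal subgroup, J. Group Theory 20 (2017); arXiv:1609.00262.

\bibitem[NST]{NST} G. Navarro, B. Sp\"ath, P. H. Tiep, On fully ramified Brauer characters, Adv. Math. 257 (2014), 248--265.

\bibitem[S]{S} B. Sambale, Groups of $p$-central type, arXiv:2305.19955.

\end{thebibliography}

\end{document}
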